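\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NS}{NS}

\title[Bergman spaces of balanced domains]{Bergman spaces of balanced domains and nonvanishing for singular metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dimension of the space $A^p(\Omega)$ of $p$-integrable holomorphic functions on a pseudoconvex balanced domain $\Omega\subseteq\C^N$. We prove that for $0<p<2$ and every $N$, this space is either zero or infinite dimensional. The proof rests on a Shokurov type nonvanishing theorem for line bundles with arbitrary semipositive singular metrics. We also show that the dichotomy fails for every $2<p<\infty$ and every $N\ge4$. This settles Wiegerinck's problem for the class of balanced domains at every exponent other than $p=2$. We do not decide the case $p=2$.
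\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

On an unbounded domain, integrability is a strong constraint on a holomorphic function, and it is a basic question whether one integrable function forces the existence of many. For domains with a circular symmetry, this becomes a question about sections of line bundles with prescribed singularities. In this paper, we treat it with methods from birational geometry.

For a domain $\Omega\subseteq\C^N$ and $0<p<\infty$, let $A^p(\Omega):=\mc O(\Omega)\cap L^p(\Omega)$. Wiegerinck \cite{W} proved that $A^2(\Omega)$ is zero or infinite dimensional if $N=1$, and gave non-pseudoconvex counterexamples in $\C^2$. Whether the dichotomy holds for pseudoconvex domains is known as Wiegerinck's problem. Yuan \cite{Y} recently answered it in the negative, and examples for $p>2$ are given in \cite{BGN}. For $p<2$ the dichotomy can fail even in the plane, since $A^1(\C\setminus\{0,1,2\})$ has dimension one. Thus a positive result needs a further hypothesis on $\Omega$.

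A domain $\Omega$ is \emph{balanced} if $\lambda\Omega\subseteq\Omega$ for all $\lambda\in\C$ with $|\lambda|\le1$. Using work of Jucha \cite{J}, Pflug and Zwonek \cite{PZ} proved the dichotomy for $A^2$ of pseudoconvex balanced domains in $\C^2$, and asked whether it persists in higher dimension. Bhat and Nandi studied other exponents \cite{BN1} and proved the dichotomy in $\C^2$ for $1\le p<4$ \cite[Theorem 1.1]{BN2}. In $\C^2$ the problem is governed by the point masses of a measure on $\PP^1$. In higher dimension the measure becomes a closed positive current on $\PP^{N-1}$, whose singularities need not be resolved on any birational model. Our first result holds in every dimension and assumes nothing about these singularities.

\begin{theorem}\label{main1}
Let $\Omega\subseteq\C^N$ be a pseudoconvex balanced domain and let $0<p<2$. Then $A^p(\Omega)$ is either zero or infinite dimensional. In the second case, the degrees of the nonzero homogeneous polynomials in $A^p(\Omega)$ form a set of positive lower density.
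\end{theorem}

Taking $p=2/m$, we obtain the dichotomy for integrable $m$-canonical forms for all $m\ge2$. Next we show that Theorem \ref{main1} extends to no exponent greater than $2$.

\begin{theorem}\label{main2}
Let $2<p<\infty$, $N\ge4$ and $k\ge1$. Then there exists a pseudoconvex balanced domain $\Omega\subseteq\C^N$ with $\dim A^p(\Omega)=k$.
\end{theorem}

Pseudoconvex balanced domains with a nonzero finite dimensional $p$-Bergman space already appear in \cite{BN2}, in every dimension $N\ge2$. By the theorem of \cite{BN2} quoted above, there are none in $\C^2$ for $2<p<4$. Our construction is modeled on Mumford's example of a strictly nef line bundle which is not ample \cite[Chapter I, \S10]{H}.

\medskip

Theorem \ref{main1} is deduced from the following nonvanishing theorem. We write $\theta_L$ for the curvature form of a smooth metric on a line bundle $L$.

\begin{theorem}\label{main3}
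Let $X$ be a projective manifold with a K\"ahler form $\omega$, and let $L,M$ be line bundles on $X$. Let $\varphi,\psi$ be quasi-plurisubharmonic functions such that
$$\theta_L+dd^c\varphi\ge0\quad\text{and}\quad\theta_M+dd^c\psi\ge\omega.$$
Assume that there is a nonzero $s\in H^0(X,K_X+M)$ with $|s|e^{-\psi}\in L^2(X)$. Let $0<q<2$. Then, for all $m$ in a set of positive integers of positive lower density, there is a nonzero $\sigma\in H^0(X,K_X+M+mL)$ with
$$|\sigma|e^{-\psi-m\varphi}\in L^q(X).$$
\end{theorem}

The proof uses a fibration which is a variant of Tsuji's numerically trivial fibration (\cite{Ts}, \cite{E}, \cite{Ta}). Along its fibers, the curvature of $L$ is a finite sum of divisors. There we combine Shokurov's Euler characteristic argument \cite{Sh} with Diophantine approximation, a method familiar from nonvanishing theorems such as \cite{P}. On its base, we show that the multiplier ideals leave room for arbitrarily large Seshadri constants, for all $m$ outside a set of density zero. This is the main step, and it must take into account the positivity carried by infinite sums of divisors. The passage from $L^p$ to $L^2$ by putting a section into the weight is a known device; see for instance \cite{BP}.

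We emphasize that the original question of \cite{PZ}, which concerns $p=2$, is not answered here. What we obtain at this exponent is Corollary \ref{cor:2}.

\medskip

The rest of the paper has three sections. Section \ref{sect:2} collects the results that we use. Theorems \ref{main3} and \ref{main1} are proved in Section \ref{sect:3}, and Theorem \ref{main2} is proved in Section \ref{sect:4}.

\section{Preliminaries}\label{sect:2}

\subsection{Multiplier ideal sheaves}

We work over $\C$ and normalize $dd^c$ so that $dd^c\log|f|$ is the current of integration on the divisor of $f$. We write psh for plurisubharmonic, and quasi-psh functions are not identically $-\infty$. The \emph{multiplier ideal sheaf} $\mc J(u)$ of a quasi-psh function $u$ is the coherent sheaf of germs $f$ such that $|f|e^{-u}$ is locally in $L^2$. For a coherent ideal sheaf $\fa$, we denote by $|\fa|$ a continuous function which is locally comparable to $\sum|f_i|$, where the $f_i$ are local generators. Closed positive $(1,1)$-currents are pulled back by pulling back their local potentials. We use Siu's decomposition and the support theorem as in \cite[Chapter III]{D2}.

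\begin{theorem}\label{thm:standard}
Let $X$ be a projective manifold and $u$ a quasi-psh function on $X$.
\begin{enumerate}
\item If $M$ is a line bundle such that $\theta_M+dd^cu$ dominates a K\"ahler form, then $H^i(X,\mc O_X(K_X+M)\otimes\mc J(u))=0$ for $i>0$.
\item Let $s$ be a holomorphic section of a line bundle with $|s|e^{-u}\in L^2(X)$, and let $v$ be quasi-psh. Then $|s|e^{-u-\eta v}\in L^2(X)$ for all small $\eta>0$.
\item We have $|\mc J(u)|e^{-u}\in L^2(X)$, and $e^u\le C|\mc J(u)|$ for some constant $C$.
\end{enumerate}
\end{theorem}

Here (1) is Nadel's vanishing theorem \cite{N}. Statement (2) follows from strong openness \cite{GZ}, the integrability of $e^{-\varepsilon v}$ for small $\varepsilon>0$, and H\"older's inequality. The first part of (3) is the definition, and the second is a consequence of the Ohsawa--Takegoshi theorem \cite[Proposition 3.1]{D1}.

\begin{lemma}\label{lem:pullback}
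Let $f\colon X\to Z$ be a surjective morphism of projective manifolds. There is a number $\gamma>1$ such that $(f^*w)^{1/\gamma}\in L^1(X)$ for every nonnegative $w\in L^1(Z)$.
\end{lemma}

\begin{proof}
Let $n=\dim X$ and $r=\dim Z$. Fix K\"ahler forms $\omega,\omega_Z$ and write $f^*\omega_Z^r\wedge\omega^{n-r}=J\omega^n$. Then $J\cdot f^*w\in L^1(X)$ by integration along the fibers. Locally $J$ is comparable to the sum of the squared moduli of the maximal minors of $df$. Hence $J^{-1/(\gamma-1)}\in L^1(X)$ for large $\gamma$, and we apply H\"older's inequality.
\end{proof}

\subsection{Balanced domains}

Let $\Omega\subsetneq\C^N$ be a pseudoconvex balanced domain. Then $\Omega=\{h<1\}$, where $h(\lambda z)=|\lambda|h(z)$ and $\log h$ is psh. The function $\varphi:=\log h-\log\|z\|$ descends to $\PP^{N-1}$ and satisfies $\omega_{FS}+dd^c\varphi\ge0$, where $\omega_{FS}\in c_1(\mc O(1))$ is the Fubini--Study form. We regard a homogeneous polynomial $s$ of degree $d$ as a section of $\mc O(d)$, with Fubini--Study norm $|s|$.

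\begin{lemma}\label{lem:balanced}
Let $0<p<\infty$.
\begin{enumerate}
\item If $A^p(\Omega)\ne0$, then it contains a nonzero homogeneous polynomial.
\item A homogeneous polynomial $s$ of degree $d$ lies in $A^p(\Omega)$ if and only if $|s|e^{-(d+2N/p)\varphi}\in L^p(\PP^{N-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_d$ be the lowest nonzero homogeneous term of $F\in A^p(\Omega)$. For $z\in\Omega$, the function $\lambda\mapsto|\lambda^{-d}F(\lambda z)|^p$ is subharmonic near the closed unit disc. So $|F_d(z)|^p$ is at most the mean of $|F(\lambda z)|^p$ over $|\lambda|=1$. Integration over $\Omega$ gives (1). For (2), integrate in polar coordinates.
\end{proof}

\subsection{Families of curves}

A \emph{family of curves} on a projective manifold $Z$ consists of two morphisms $\pi\colon W\to B$ and $g\colon W\to Z$. Here $B$ is a smooth irreducible quasi-projective variety, $\pi$ is smooth and projective, its fibers $C_b$ are connected curves, and $g$ is nonconstant on each $C_b$. The family is \emph{covering} if $g$ is dominant, and \emph{minimal} if moreover $\dim W=\dim Z$. A \emph{subfamily} is the restriction to a smooth irreducible locally closed subset of $B$. Every covering family has a minimal subfamily, obtained by cutting $B$ suitably through a point over which $g$ is somewhere submersive.

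By boundedness and noetherian induction, the normalizations of the irreducible curves of bounded degree in $Z$ are members of finitely many families.

\begin{theorem}[{\cite[Lemma 2.4]{LPT}}]\label{thm:LPT}
Let $\mc F$ be a singular foliation on a projective manifold $Z$. Suppose that the general members of a covering family of curves are tangent to $\mc F$. Then there is a dominant rational map $Z\dashrightarrow Z'$ with $\dim Z'<\dim Z$ whose general fibers are tangent to $\mc F$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{EKL}, \cite[Theorem 5.1.17]{L}}]\label{thm:EKL}
Let $Q$ be an ample line bundle on an irreducible projective variety $Y$, let $Y_0\subsetneq Y$ be closed, and let $\alpha>0$. Suppose that $Q^k\cdot V\ge(k(\alpha+1))^k$ for every subvariety $V\not\subseteq Y_0$ of dimension $k\ge1$. Then for a very general point $x\in Y$ and all large $t$, the sections of $tQ$ generate $\lceil\alpha t\rceil$-jets at $x$.
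\end{theorem}

\section{Nonvanishing for singular metrics}\label{sect:3}

In this section, we first attach a fibration to a closed positive $(1,1)$-current. We then study the multiplier ideals on its base and prove Theorems \ref{main3} and \ref{main1}. We write $\iota_\xi$ for contraction with a vector field $\xi$.

\begin{definition}
A closed positive $(1,1)$-current $S$ on a projective manifold $Z$ is \emph{degenerate} if there are a minimal covering family $(\pi\colon W\to B,\ g)$ and a nonzero rational vector field $\zeta$ on $W$, tangent to the fibers of $\pi$, such that $\iota_\zeta g^*S=0$ on a dense Zariski open subset of $W$. Otherwise $S$ is \emph{nondegenerate}. In particular, $S$ is nondegenerate if $Z$ is a point.
\end{definition}

\begin{proposition}\label{prop:reduction}
Let $T$ be a closed positive $(1,1)$-current on a projective manifold $X$. There exist projective manifolds $Y$ and $Z$, a birational morphism $\mu\colon Y\to X$, and a surjective morphism $f\colon Y\to Z$ with connected fibers such that
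$$\mu^*T=f^*S+[D],$$
where $S$ is a nondegenerate closed positive $(1,1)$-current on $Z$ and $D$ is an $\R$-divisor on $Y$, not necessarily effective.
\end{proposition}

\begin{proof}
If nondegeneracy is not required, we may take $Y=Z=X$. Among all such decompositions choose one with $\dim Z$ minimal, and suppose that $S$ is degenerate.

Let $\mc F$ be the set of rational vector fields $\xi$ on $Z$ such that $\iota_\xi S=0$ on some dense Zariski open set. It is a $\C(Z)$-vector space. Since $S$ is closed, its Lie derivative along such a field vanishes on the same open set. Thus $\mc F$ is closed under brackets and defines a foliation.

Let $W,g,\zeta$ be as in the definition. Write $dg(\zeta)=\sum_iw_i\xi_i$, where $(w_i)$ is a basis of $\C(W)$ over $\C(Z)$ and the $\xi_i$ are rational vector fields on $Z$. Over a small dense Zariski open subset of $Z$, the map $g$ is finite \'etale, and $\sum_iw_i\,\iota_{\xi_i}S=0$ on every local sheet. The matrix of the values of the $w_i$ on the sheets is invertible there. Hence every $\xi_i$ lies in $\mc F$, and the general curve of the family is tangent to $\mc F$.

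By Theorem \ref{thm:LPT}, Stein factorization and resolution, we may replace $Z$ and $Y$ by higher models and obtain a surjective morphism $f'\colon Z\to Z'$ of projective manifolds with $\dim Z'<\dim Z$, whose general fibers are connected and tangent to $\mc F$. Choose a dense Zariski open set $V\subseteq Z$, contained in the union of the smooth fibers, on which $S$ is annihilated by the vertical vector fields. In local product coordinates on $V$, the current $S$ involves only differentials from the base. Since $dS=0$, its coefficients do not depend on the fiber variables. The fibers of $V\to f'(V)$ are connected, so $S|_V$ is the pullback of a current $S''$ on $f'(V)$.

Choose a point of $V$ where a local potential of $S$ is finite, and a subvariety through this point which is generically finite over $Z'$ and dominates it. Pull $S$ back to a resolution of this subvariety, push forward to $Z'$, and divide by the degree. We get a closed positive current $S'$ on $Z'$ which equals $S''$ on a dense Zariski open set. (If $Z'$ is a point, take $S'=0$.) Then $S-f'^*S'$ is a closed real current of order zero supported on a proper algebraic subset. By the support theorem it is an $\R$-divisor. This contradicts the minimality of $\dim Z$.
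\end{proof}

In the next two statements, $Z$ is a projective manifold of dimension $r\ge1$, and $S=\theta+dd^cu$ is a nondegenerate closed positive current on $Z$, with $\theta$ smooth. Put $\fa_j:=\mc J(ju)$. For a family of curves $(\pi\colon W\to B,\ g)$ and $b\in B$, define
$$d_j(b):=j\int_{C_b}g^*\theta-\operatorname{length}(\mc O_{C_b}/\fa_j\mc O_{C_b})\in\R\cup\{-\infty\}.$$
The length is upper semicontinuous, so the sets $\{d_j\le c\}\subseteq B$ are Zariski closed.

\begin{lemma}\label{lem:density}
Fix a family of curves on $Z$ and a number $c>0$. Call a positive integer $j$ exceptional if the curves $g(C_b)$ with $d_j(b)\le c$ cover a Zariski dense subset of $Z$. Then the exceptional integers have density zero.
\end{lemma}

\begin{proof}
We may assume that the family is covering, and we argue by induction on $\dim B$. It suffices to find, for each $\varepsilon>0$, a dense Zariski open set $B^\circ\subseteq B$ whose exceptional integers have upper density at most $\varepsilon$. Indeed, the induction hypothesis applies to a finite stratification of $B\setminus B^\circ$. Note that if $j$ is exceptional for $B^\circ$, then there is a minimal subfamily whose base lies in $B^\circ\cap\{d_j\le c\}$.

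Let $S=S^0+\sum_ia_i[\Gamma_i]$ be the Siu decomposition, with $a_i>0$. Define $d_j^0$ in the same way as $d_j$, using $S^0$ in place of $S$. The integer
$$\rho:=\deg(K_{C_b}-g^*K_Z|_{C_b})$$
does not depend on $b\in B$.

We first compute $d_j$ on a minimal subfamily $W'\to B'$, with general fiber $C$. Let $R$ be the ramification divisor of $g|_{W'}$, so that $R\cdot C=\rho$. For a prime divisor $E\subseteq W'$, let $\nu_E$ be the generic Lelong number of $g^*S|_{W'}$ along $E$. We take the Siu decomposition on a smooth compactification of $W'$ to which $g$ extends, and restrict it to $W'$:
$$g^*S|_{W'}=\Theta+\sum_E\nu_E[E].$$
Set
$$\kappa(W'):=\int_Cg^*\theta-\sum_E\nu_E\,(E\cdot C).$$
For every compactly supported top degree form $\beta$ on $B'$, we have $\int\Theta\wedge\pi^*\beta=\kappa(W')\int\beta$. In particular $\kappa(W')\ge0$. The number $\kappa(W')$ does not change if $S$ is replaced by $S^0$, because their pullbacks differ by a convergent sum of divisors.

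For fixed $j$, the ideal $\fa_j\mc O_{W'}$ is invertible outside codimension two, hence near a general fiber. So for general $b\in B'$,
\begin{equation}\label{eq:dj}
d_j(b)=j\kappa(W')+\sum_E(j\nu_E-\ord_E\fa_j)(E\cdot C).
\end{equation}
Theorem \ref{thm:standard}(3) and the change of variables formula give
\begin{equation}\label{eq:ord}
0\le j\nu_E-\ord_E\fa_j<1+\ord_ER.
\end{equation}
If $E$ is not a component of $R$, then $g|_{W'}$ is \'etale at the generic point of $E$. In this case $E$ dominates a prime divisor of $Z$, and $\nu_E$ is the generic Lelong number of $S$ along that divisor. For $S^0$ all these numbers vanish, so only components of $R$ contribute to the sum in \eqref{eq:dj}. Therefore, for general $b\in B'$,
\begin{equation}\label{eq:kappa}
j\kappa(W')\le d_j(b),\qquad j\kappa(W')\le d^0_j(b)\le j\kappa(W')+2\rho.
\end{equation}
Now fix one minimal subfamily $W_0$. There are two cases.

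\smallskip
\emph{Case 1: $\kappa(W_0)>0$.} Choose $j_0$ with $j_0\kappa(W_0)>2\rho+1$. By \eqref{eq:kappa}, the open set $B^\circ:=\{d^0_{j_0}>2\rho+1\}$ is nonempty, and every minimal subfamily $W'$ over $B^\circ$ satisfies $\kappa(W')>1/j_0$. Its general member then has $d_j>j/j_0$. Thus no $j\ge cj_0$ is exceptional for $B^\circ$.

\smallskip
\emph{Case 2: $\kappa(W_0)=0$.} We claim that infinitely many horizontal divisors $E\subseteq W_0$ have $\nu_E>0$. Otherwise $g^*S\wedge\pi^*\beta=0$ on the complement of finitely many divisors of $W_0$, for every $\beta$ as above. By positivity, $g^*S$ is annihilated there by the vertical vector fields. This contradicts nondegeneracy.

It follows that infinitely many $\Gamma_i$ are dominated by horizontal divisors of $W_0$. Since $S$ has finite mass, $a_i\to0$. Given a large integer $I$, we may therefore number the divisors so that $\Gamma_1,\dots,\Gamma_I$ are of this kind and $a_1,\dots,a_I$ are distinct elements of $(0,1/2)$.

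Consider the set of $b\in B$ such that $C_b$ contains distinct points $y_1,\dots,y_I$ with $g(y_i)\in\Gamma_i$. It is constructible. A general member of $W_0$ has such points, and they are isolated intersections with the divisors $g^*\Gamma_i$, so they persist for all nearby $b\in B$. Hence this set contains a dense Zariski open set $B^\circ$.

Let $W'\to B'$ be any minimal subfamily over $B^\circ$, and let $b\in B'$ be general. At most $\rho$ of the points $y_i$ lie on $R$. Each remaining $y_i$ lies on a horizontal component $E_i$ of $g^*\Gamma_i|_{W'}$ which is not contained in $R$. Then $E_i$ dominates $\Gamma_i$, so these divisors are distinct and $\nu_{E_i}=a_i$. Since $\ord_{E_i}\fa_j$ is an integer, \eqref{eq:dj} and \eqref{eq:ord} yield
$$d_j(b)\ge\sum_{i=1}^I\{ja_i\}-\rho,$$
where $\{\cdot\}$ is the fractional part. Thus an integer $j$ which is exceptional for $B^\circ$ satisfies $\sum_i\{ja_i\}\le c+\rho$, and hence
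$$\sum_{i=1}^I\cos(2\pi ja_i)\ge I-2\pi(c+\rho).$$
The square of the left hand side has mean value $I/2$ over $j$. So the exceptional integers for $B^\circ$ have upper density at most $\frac I2(I-2\pi(c+\rho))^{-2}$, which is less than $\varepsilon$ for large $I$.
\end{proof}

\begin{proposition}\label{prop:pole}
Assume that the class of $S$ lies in $\NS(Z)_\R$. Let $A$ be a very ample line bundle on $Z$ and $\omega_Z\in c_1(A)$ a K\"ahler form. There is a constant $c_1$ with the following property. Given $\alpha>0$, for all $j$ outside a set of density zero and for very general $x\in Z$, there is a quasi-psh function $\chi$ on $Z$ such that
\begin{enumerate}
\item $j\theta+dd^c\chi\ge-c_1\omega_Z$;
\item $\chi\le\log|\fa_j|$;
\item $\chi=\alpha'\log\|w\|+O(1)$ near $x$ for some $\alpha'\ge\alpha$, where $w$ is a coordinate system centered at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
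By rounding coordinates in $\NS(Z)_\R$, we find line bundles $L_j$ with smooth metrics such that the forms $\theta_{L_j}-j\theta$ are uniformly bounded. Let $G_j:=K_Z+L_j+c_0A$, where $c_0$ is a large integer independent of $j$. Then
$$0\le\theta_{G_j}-j\theta\le c_1\omega_Z$$
for a constant $c_1$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\mc O_Z(G_j-A)\otimes\fa_j$ is globally generated. Let $\mu_j\colon Z_j\to Z$ be the normalized blow-up of $\fa_j$, write $\fa_j\mc O_{Z_j}=\mc O_{Z_j}(-F_j)$, and put $Q_j:=\mu_j^*G_j-F_j$. Then $Q_j-\mu_j^*A$ is globally generated and $\mu_j$-ample, so $Q_j$ is ample.

Let $c:=(r(\alpha+1))^r$. Apply Lemma \ref{lem:density} to finitely many families containing the normalizations of all irreducible curves of $A$-degree at most $c$. For $j$ outside a set of density zero, those among these curves with $d_j\le c$ lie in a closed set $Z_0\subsetneq Z$. Enlarge $Z_0$ so that it contains the zero locus of $\fa_j$. If a curve $C\subseteq Z_j$ is not contained in $\mu_j^{-1}(Z_0)$, then $Q_j\cdot C$ bounds from above both its $A$-degree and its value of $d_j$. Hence $Q_j\cdot C>c$.

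Let $V\not\subseteq\mu_j^{-1}(Z_0)$ be a subvariety of dimension $k\ge1$. Cut $V$ by $k-1$ general members of $\mu_j^*|A|$ through a point of $V\setminus\mu_j^{-1}(Z_0)$, and let $C$ be a component through this point. Then
$$Q_j^k\cdot V\ge Q_j\cdot(\mu_j^*A)^{k-1}\cdot V\ge Q_j\cdot C>c.$$
By Theorem \ref{thm:EKL}, for very general $x\in Z\setminus Z_0$ and large $t$, there are sections $\sigma_i$ of $tQ_j$ which generate the ideal $\mathfrak m_x^{\lceil\alpha t\rceil}$ at $x$. Viewed as sections of $tG_j$, they satisfy $|\sigma_i|\le C'|\fa_j|^t$ for a constant $C'$. Up to an additive constant, $\chi:=\frac1{2t}\log\sum_i|\sigma_i|^2$ has the required properties.
\end{proof}

We can now prove the nonvanishing theorem.

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Step 1: change of model.} Apply Proposition \ref{prop:reduction} to $T=\theta_L+dd^c\varphi$. Choose an effective $\mu$-exceptional divisor $E$ with $-E$ relatively ample, and a metric such that $\mu^*\omega-\varepsilon\theta_E$ is K\"ahler for small $\varepsilon>0$. Let $s_E$ be its canonical section, scaled so that $|s_E|\le1$. The pullback of $s$ as an $M$-valued top form is square integrable for the weight $\mu^*\psi$. By Theorem \ref{thm:standard}(2), the hypotheses therefore hold on $Y$ with the weight $\mu^*\psi+\varepsilon\log|s_E|$ for small $\varepsilon$.

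The conclusion on $Y$ implies the conclusion on $X$. Indeed, sections of $K_Y+\mu^*(M+mL)$ descend to $X$, and $|\operatorname{Jac}\mu|^2\le C|\operatorname{Jac}\mu|^q$. So we may assume that $X=Y$.

Write $D=\sum_ib_iD_i$ with distinct prime divisors $D_i$, and $S=\theta+dd^cu$. Choose smooth metrics on the $\mc O(D_i)$, with curvature $\theta_i$, such that the canonical sections $s_i$ have norm at most $1$. Put $\lambda_i:=\log|s_i|$ and $\lambda:=\sum_i\lambda_i$. After changing the smooth metric of $L$, which changes $\varphi$ by a bounded function, we have
$$\theta_L=f^*\theta+\sum_ib_i\theta_i,\qquad\varphi=f^*u+\sum_ib_i\lambda_i.$$
The class of $f^*\theta$ lies in $\NS(X)_\R$. Multiplying by a power of an ample class and pushing forward, we see that the class of $S$ lies in $\NS(Z)_\R$.

\smallskip
\emph{Step 2: Diophantine approximation.} Rescale $\omega$ so that $\theta_M+dd^c\psi\ge2\omega$. Choose $\eta>0$ so small that $\Psi:=\psi+2\eta\lambda$ satisfies $|s|e^{-\Psi}\in L^2(X)$, and that the following hold whenever all $|\delta_i|\le\eta$:
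\begin{enumerate}
\item[(a)] $\theta_M+dd^c\Psi+\sum_i\delta_i\theta_i\ge\omega$;
\item[(b)] on a smooth fiber $F$ of $f$, the class of $\sum_i\delta_i\theta_i$ in $H^2(F,\R)$ is integral only if it is zero.
\end{enumerate}
Since $X$ is compact, we are free to increase $q$. We assume that $q(1+\eta)\ge2$.

Let $\mc B$ be the set of positive integers $m$ for which we can write $mb_i=n_i+\delta_i$ with $n_i\in\Z$ and $|\delta_i|\le\eta$ for all $i$. By the Kronecker--Weyl theorem, $\mc B$ has positive lower density. For $m\in\mc B$, the line bundle $N_m:=mL-\sum_in_iD_i$ has curvature $mf^*\theta+\sum_i\delta_i\theta_i$. By (b), it is numerically trivial on the smooth fibers of $f$.

\smallskip
\emph{Step 3: sections along the fibers.} Let $\mc G:=\mc O_X(K_X+M)\otimes\mc J(\Psi)$, and let $\mc N$ be either $\mc O_X$ or $N_m$. By (a) and Nadel vanishing, the tensor product of $\mc G\otimes\mc N$ with the pullback of a sufficiently ample line bundle on $Z$ has no higher cohomology. The Leray spectral sequence then gives $R^if_*(\mc G\otimes\mc N)=0$ for $i>0$. Thus the generic rank of $f_*(\mc G\otimes\mc N)$ is the Euler characteristic of $\mc G\otimes\mc N$ on a general fiber. By Riemann--Roch, this is the same for both choices of $\mc N$. It is positive, since $f_*\mc G$ is torsion free and has the section $s$. Hence, for each $m\in\mc B$, there are a dense Zariski open set $U\subseteq Z$ and a nonzero section
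$$\tau_0\in H^0(f^{-1}(U),\mc G\otimes N_m).$$

\smallskip
\emph{Step 4: global sections.} Let $r=\dim Z$. Let $\gamma$ be as in Lemma \ref{lem:pullback}, and let $c_1,\omega_Z$ be as in Proposition \ref{prop:pole}. Fix an integer $l>0$ such that
$$\frac12+\frac{\gamma}{2l}\le\frac1q\quad\text{and}\quad\frac{c_1}{l}f^*\omega_Z\le\frac12\omega.$$
We claim that for all $m\in\mc B$ outside a set of density zero, there is a nonzero $\tau\in H^0(X,K_X+M+N_m)$ with
\begin{equation}\label{eq:tau}
|\tau|\,e^{-\Psi}\,f^*|\fa_{lm}|^{-1/l}\in L^2(X).
\end{equation}
If $r=0$, the second condition on $l$ is empty, $\fa_{lm}=\mc O_Z$, and we take $\tau=\tau_0$.

Let $r\ge1$. Apply Proposition \ref{prop:pole} with $\alpha=lr$ and $j=lm$. This excludes a set of integers $m$ of density zero. Choose the very general point $x\in U$ so that $f$ is smooth over $x$, the ideal $\fa_{lm}$ is trivial at $x$, and $\tau_0$ does not vanish identically on $F:=f^{-1}(x)$. With the weight $\Psi+\frac1lf^*\chi$, the line bundle $M+N_m$ has curvature at least $\omega/2$. Hence, for $\mc J:=\mc J(\Psi+\frac1lf^*\chi)$,
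$$H^1(X,\mc O_X(K_X+M+N_m)\otimes\mc J)=0.$$
We have $\mc J\subseteq\mc J(\Psi)$, with equality over a punctured neighborhood of $x$. Let $\mc J'$ be the ideal sheaf which equals $\mc J(\Psi)$ near $F$ and $\mc J$ outside $F$. Then $\mc J'/\mc J$ is supported on $F$, and $\tau_0$ defines a section of its twist by $K_X+M+N_m$. This section lifts to a global section $\tau$ with coefficients in $\mc J'$.

Since $F$ is smooth of codimension $r$ and $\alpha'/l\ge r$, all germs in $\mc J$ vanish on $F$. Thus $\tau|_F=\tau_0|_F\ne0$. Condition \eqref{eq:tau} holds near $F$ because $\fa_{lm}$ is trivial at $x$, and away from $F$ because $\chi\le\log|\fa_{lm}|$.

\smallskip
\emph{Step 5: conclusion.} Consider the nonzero meromorphic section $\sigma:=\tau\prod_is_i^{n_i}$ of $K_X+M+mL$. Since $\delta_i\le\eta$ and $\lambda_i\le0$,
\begin{align*}
|\sigma|e^{-\psi-m\varphi-\eta\lambda}&\le|\tau|e^{-\Psi-mf^*u}\\
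&=\Big(|\tau|e^{-\Psi}f^*|\fa_{lm}|^{-1/l}\Big)\cdot f^*\Big(|\fa_{lm}|e^{-lmu}\Big)^{1/l}.
\end{align*}
The first factor is in $L^2$. The second is in $L^{2l/\gamma}$, by Theorem \ref{thm:standard}(3) and Lemma \ref{lem:pullback}. So the left hand side is in $L^q$.

The functions $\psi$ and $\varphi$ are bounded above, so $|\sigma|e^{-\eta\lambda}\in L^q$. A pole of $\sigma$ along $D_i$ would make $|s_i|^{-q(1+\eta)}$ integrable near a general point of $D_i$, which is impossible. Thus $\sigma$ is holomorphic. Finally, $|\sigma|e^{-\psi-m\varphi}\in L^q$ because $\lambda\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume that $A^p(\Omega)\ne0$. Then $\Omega\ne\C^N$, and we may assume that $N\ge2$. By Lemma \ref{lem:balanced}, there is a nonzero $s\in H^0(\PP^{N-1},\mc O(d))$ such that
$$G:=|s|e^{-k\varphi}\in L^p,\qquad k:=d+2N/p.$$
We have $G^p=|s|^2e^{-2v}$, where $v=(1-\frac p2)\log|s|+\frac{pk}2\varphi$ is quasi-psh since $p<2$. By Theorem \ref{thm:standard}(2), $G^pe^{-\varepsilon\varphi}$ is integrable for some $\varepsilon>0$. As $G\le Ce^{-k\varphi}$, we get $G\in L^{p'}$ for some $p'>p$.

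For $t=1-p/2$ we have $1/2+t/p'<1/p$. So we can choose $t\in(1-p/2,1)$ and $q<2$ with
\begin{equation}\label{eq:holder}
\frac1q+\frac t{p'}\le\frac1p.
\end{equation}
Put $L:=\mc O(1)$, $M:=\mc O(d+N)$ and $\psi:=t\log|s|+(1-t)k\varphi$. Since $2(1-t)<p$,
$$(d+N)\omega_{FS}+dd^c\psi\ge N\Big(1-\frac{2(1-t)}p\Big)\omega_{FS}>0,$$
and $|s|e^{-\psi}=G^{1-t}\in L^2$. Theorem \ref{main3} gives, for all $m$ in a set of positive lower density, a nonzero homogeneous polynomial $\sigma$ of degree $d+m$ with $|\sigma|e^{-\psi-m\varphi}\in L^q$. By \eqref{eq:holder} and H\"older's inequality,
$$|\sigma|e^{-(k+m)\varphi}=|\sigma|e^{-\psi-m\varphi}\cdot G^t\in L^p.$$
By Lemma \ref{lem:balanced}, $\sigma\in A^p(\Omega)$.
\end{proof}

\begin{corollary}\label{cor:2}
Let $\Omega\subseteq\C^N$ be a pseudoconvex balanced domain.
\begin{enumerate}
\item If $\Omega$ has finite volume, then $\dim A^p(\Omega)=\infty$ for all $0<p<2$.
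\item If $A^2(\Omega)\ne0$, then $\dim A^p(\Omega)=\infty$ for all $p<2$ sufficiently close to $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
It is enough to check that $A^p(\Omega)\ne0$. In (1), it contains the constants. In (2), let $s\in A^2(\Omega)$ be nonzero and homogeneous of degree $d$. By Theorem \ref{thm:standard}(2), $|s|e^{-(d+N+\eta)\varphi}\in L^2$ for some $\eta>0$. Hence $s\in A^p(\Omega)$ whenever $p<2$ and $2N/p\le N+\eta$.
\end{proof}

\begin{remark}
The assumption $p<2$ serves two purposes in the proof of Theorem \ref{main1}. It provides the strictly positive curvature of $\psi$, and it absorbs the loss $q<2$ in Theorem \ref{main3}. Our argument gives neither at $p=2$.
\end{remark}

\section{Finite dimensional Bergman spaces}\label{sect:4}

Throughout this section we fix $2<p<\infty$. We first construct a flat bundle whose symmetric powers have almost no $p$-integrable sections, and then build a balanced domain from it.

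Choose reflections $R_1,R_2,R_3\in U(2)$, each with eigenvalues $1$ and $-1$, such that $R_1R_2$ and $R_1R_3$ have infinite order and do not commute. The closure of the group that they generate contains two distinct maximal tori of $SU(2)$, and hence contains $SU(2)$. Fix distinct points $t_1,\dots,t_6\in\C$. There is a unitary flat bundle of rank two on $\PP^1\setminus\{t_1,\dots,t_6\}$ with local monodromies $R_1,R_1,R_2,R_2,R_3,R_3$.

Extend this bundle across $t_i$ by the frame $e_1,(t-t_i)^{1/2}e_2$, where $e_1,e_2$ is a flat orthonormal frame on which the local monodromy acts by $1,-1$. The extension is an algebraic vector bundle on $\PP^1$. Choose an algebraic trivialization over $\C$, with fiber coordinates $\xi=(\xi_1,\xi_2)$. Flat orthonormal coordinates are then given by $y=\Phi(t)\xi$, where $\Phi$ is a multivalued matrix function which is meromorphic at infinity. The function $\|\xi\|_t:=\|\Phi(t)\xi\|$ is continuous on $\C\times\C^2$, and its logarithm is psh. Moreover,
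\begin{equation}\label{eq:Phi}
|\det\Phi(t)|^2=C\prod_{i=1}^6|t-t_i|,\qquad\|\xi\|_t\le C'(1+|t|)^a\|\xi\|
\end{equation}
for constants $C,C'>0$ and an integer $a\ge0$.

Let $e\ge0$ be the largest integer with $(p-2)e<4$. Then
\begin{equation}\label{eq:e}
0<4-(p-2)e<p.
\end{equation}
Fix a polynomial $g(t)$ of degree $e$ with simple roots, all different from the $t_i$.

\begin{lemma}\label{lem:flat}
Let $f(t,\xi)\ne0$ be a homogeneous polynomial of degree $d\ge0$ in $\xi$, with coefficients in $\C[t,g^{-1}]$. Let $\|f\|_t$ be the norm of the polynomial $y\mapsto f(t,\Phi(t)^{-1}y)$ for a fixed $U(2)$-invariant Hermitian norm. Then
$$\int_\C\|f\|_t^p\,|g(t)|^{-2}\,|\det\Phi(t)|^{-2}\,dV(t)<\infty$$
if and only if $d=0$ and $f$ is a constant multiple of $g$.
\end{lemma}

\begin{proof}
For $f=g$, the integrand is a constant multiple of $|g|^{p-2}\prod_i|t-t_i|^{-1}$. This is integrable by \eqref{eq:e}.

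Conversely, suppose that the integral is finite. Integrability at the roots of $g$ shows that $f_1:=f/g$ has polynomial coefficients. Near $t_i$, the norm $\|f_1\|_t$ is comparable to $|t-t_i|^\nu$ for some $\nu\in\frac12\Z$. Integrability gives $p\nu-1>-2$. Since $p>2$, this forces $\nu\ge0$. Near infinity, $\|f_1\|_t$ is comparable to $|t|^\nu$ for some $\nu\in\Z$. Integrability gives $p\nu<4-(p-2)e$, so $\nu\le0$ by \eqref{eq:e}.

Thus $\|f_1\|_t^2$ is a bounded subharmonic function on $\C\setminus\{t_1,\dots,t_6\}$, and it is therefore constant. In flat coordinates, its Laplacian is a positive multiple of the squared norm of $\partial f_1/\partial t$. So $f_1$ is a flat section. It corresponds to a polynomial in $y$ which is invariant under the monodromy, and hence under $SU(2)$. Such a polynomial is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Use coordinates $(z_0,z_1,z_2,z_3,w)$ on $\C^4\times\C^{N-4}$, and let $b:=a+e+1$. For $z_0\ne0$, put
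$$t:=z_1/z_0,\qquad\xi:=z_0^b\,\big(g(t)z_2,\ z_3\big),\qquad H:=\|\xi\|_t.$$
By \eqref{eq:Phi},
$$H\le C''|z_0|\,(|z_0|+|z_1|)^{a+e}\,(|z_2|+|z_3|).$$
So $H$ extends continuously by zero across $\{z_0=0\}$, and $\log H$ is psh on $\C^4$. Also $H(\lambda z)=|\lambda|^{b+1}H(z)$. Let $\delta':=4/(p+2(N-4))$. For a number $\delta>0$ to be chosen below, define
$$\Omega:=\big\{H<1,\quad|z_0|H^\delta<1,\quad|w_j|H^{\delta'}<1\ \text{ for }1\le j\le N-4\big\}.$$
Each defining function is continuous, psh and homogeneous of positive degree. Hence $\Omega$ is a pseudoconvex balanced domain.

The domain is invariant under separate rotations of the pair $(z_0,z_1)$, of the pair $(z_2,z_3)$, and of each $w_j$. The Fourier components of an element of $A^p(\Omega)$ for this torus action are polynomials, and they lie in $A^p(\Omega)$ by Minkowski's inequality. It therefore suffices to determine which of these polynomials are $p$-integrable.

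Outside a hypersurface, $(z_0,t,\xi,w)$ are coordinates, and the Euclidean measure is
$$|z_0|^{2-4b}\,|g(t)|^{-2}\,dV(z_0,t,\xi,w).$$
A nonzero Fourier component has the form $z_0^if(t,\xi)w^\beta$, with $i\in\Z$ and $f$ as in Lemma \ref{lem:flat}. The integral of its $p$-th power over $z_0$ converges exactly when
$$\alpha_i:=pi+4-4b>0.$$
In this case, integration over $z_0$ and $w$ produces a constant multiple of $H^{-\kappa}$, where
$$\kappa:=\delta\alpha_i+\delta'\big(p|\beta|+2(N-4)\big).$$
Now substitute $y=\Phi(t)\xi$ and integrate over $\|y\|<1$. This integral converges exactly when $\kappa<pd+4$, and it is then comparable to $\|f\|_t^p|\det\Phi(t)|^{-2}$. By Lemma \ref{lem:flat}, the remaining integral over $t$ converges exactly when $d=0$ and $f$ is a multiple of $g$.

For $d=0$, our choice of $\delta'$ makes the condition $\kappa<4$ equivalent to $\beta=0$ and $\delta\alpha_i<p\delta'$. Moreover, $z_0^ig(z_1/z_0)$ is a polynomial exactly when $i\ge e$. Therefore the polynomials
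$$z_0^i\,g(z_1/z_0),\qquad i\ge e,\quad0<\alpha_i<p\delta'/\delta,$$
form a basis of $A^p(\Omega)$. The numbers $\alpha_i$ increase strictly to infinity and do not depend on $\delta$. So we can choose $\delta$ such that this basis has exactly $k$ elements.
\end{proof}

\end{document}
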